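\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\D{{\mathcal D_*}}
\def\E{{\mathcal E}}
\def\H{{\mathcal H}}
\def\T{{\mathcal T}}
\def\<{\langle}
\def\>{\rangle}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\def\fct{\widetilde{\phi}}
\def\ba{{\boldsymbol a}}
\def\bb{{\boldsymbol b}}
\def\bt{{\boldsymbol\theta}}
\def\bz{{\boldsymbol\zeta}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Wedge-local fields for composite particles in integrable models with bound states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct candidates for wedge-local observables for every species of particle in the $Z(N)$-Ising models, the $A_{N-1}$-affine Toda theories and their modifications by CDD factors. The earlier construction was confined to the two elementary species, because the S-matrix components of the others have double poles.

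The fields act on a dense domain of wave functions whose residues link different particle numbers. We show that they are symmetric and commute weakly for arbitrary real test functions supported in opposite wedges. For rapidly decreasing entire one-particle wave functions the domain is invariant, and the fields commute as operators.
\end{abstract}

\section{Introduction}

One way to construct a two-dimensional quantum field theory from a factorizing S-matrix begins with fields localized in wedges. For S-matrices analytic in the physical strip, such fields were obtained by Lechner \cite{Lechner03}, and by Lechner and Sch\"utzenhofer \cite{LS14} in the presence of several species. The left and right fields commute because a certain contour can be moved across the strip. Bound state poles obstruct this argument.

Cadamuro and Tanimoto \cite{CT15} compensated simple poles by adding a bound state operator $\chi(f)$ to Lechner's field. In \cite{CT17} they studied diagonal S-matrices with $N-1$ species. Their main result \cite[Theorem 4.2]{CT17} is weak commutativity for test functions which have only the \emph{elementary} components $1$ and $N-1$. The other $N-3$ species give rise to double poles, of the kind explained by Coleman and Thun \cite{ColemanThun}, and $\chi$ does not cancel their residues. The same restriction appears in \cite{CT18}, while the work \cite{Tanimoto16} on strong commutativity concerns scalar S-matrices with simple poles. In the form factor programme, the role of double poles in locality has been discussed on a formal level \cite{BFK06}.

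In this work we remove the restriction to elementary particles. For all $N\ge3$ and for the S-matrices constructed in \cite[Section 2.2]{CT17}, with any finite product of CDD factors, we obtain symmetric fields for \emph{all} species which create one-particle states from the vacuum and commute weakly on a dense domain (Theorem \ref{th:main}). For a dense class of test functions this domain is invariant and the commutator vanishes as an operator. The elementary components agree with those of \cite{CT17}, and they determine the composite ones uniquely.

The main change is the choice of domain. We give up finite particle number, and require that the residues of the $n$-particle wave function be given by wave functions with fewer particles. The left field then becomes a single contour integral in the first variable, and the right field one in the last variable, so they commute by Fubini's theorem. Two things remain to be shown. The first is symmetry, which we derive for composite particles by fusion. The second is that the infinite chain of residue conditions has a dense set of solutions in the Hilbert space.

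Several ingredients have known origins. The residue conditions are modelled on the form factor axioms \cite{Smirnov92}. Domains coupling different particle numbers also occur as interior-boundary conditions \cite{TT15}. Our solutions use a sum over colours as in Lukyanov's formula for Toda form factors \cite{Lukyanov97}, with an inserted function as in \cite{BFK06, AL10}. We choose this function so as to force convergence in the particle number. General CDD factors are handled with a complex of Nakajima \cite{Nakajima98}. We do not prove strong commutativity.

Section \ref{data} fixes the scattering data and the Fock space. In Section \ref{domain} we introduce the domain and show that it is dense. Section \ref{fields} contains the fields and the main theorem, and Section \ref{outlook} lists open questions. The lemma on CDD factors is proved in Appendix \ref{app}.

\section{Scattering data and Fock space}\label{data}

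\subsection{Diagonal S-matrix}

Fix $N\ge3$ and put $\delta=\pi/N$, $\eta=i\delta$. The species are $a\in\{1,\dots,N-1\}$, with conjugate $\bar a=N-a$ and mass $m_1\sin(a\delta)/\sin\delta$. For a positive integer $a$ let $\sigma_a=\{1-a,3-a,\dots,a-1\}$. We call $\zeta+\eta\sigma_a$ the \textbf{$a$-string} with centre $\zeta$. The components $S_{ab}=S^{ab}_{ba}$ of the S-matrix are
\[
 S_{ab}(\zeta)=\prod_{m\in\sigma_a,\,m'\in\sigma_b}s(\zeta+(m'-m)\eta),\qquad
 s(\zeta)=\frac{\sinh\frac12(\zeta+2\eta)}{\sinh\frac12(\zeta-2\eta)}
 \prod_{(k,u)\in Z}\frac{\sinh\frac12(\zeta-(k+u)\eta)}{\sinh\frac12(\zeta+(k-u)\eta)}.
\]
The last product, the CDD factor, is any finite product of the Blaschke factors listed in \cite[Section 2.2.2]{CT17}. It is positive on $2\eta\ZZ$. The family $Z$ is a finite union of couples $\{(k,u),(k,-u)\}$ with
\[
 k\in\{1,\dots,N-1\},\qquad |\re u|<1,\qquad k+u\notin2\ZZ.
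\]
The empty family gives the $Z(N)$-Ising model. A single couple with $k=1$, $u=1-B$, $0<B\le1$, gives the affine Toda theory.

We recall some properties from \cite[Section 2]{CT17}. On the real line $|S_{ab}|=1$. If $a+b\ne N$, the pair $(a,b)$ fuses into the species $a+b$, read modulo $N$. The angles are
\[
 \theta_{(ba)}=\begin{cases}a\delta,&a+b<N,\\ \bar a\delta,&a+b>N,\end{cases}
 \qquad \theta_{ab}=\theta_{(ab)}+\theta_{(ba)}=\delta\min(a+b,2N-a-b).
\]
The pole of $S_{ab}$ at $i\theta_{ab}$ is simple, with residue $R_{ab}\in i\RR_+$. The positive numbers $A_{ab}=\sqrt{-2\pi iR_{ab}}$ and the angles satisfy
\begin{equation}\label{relations}
 A_{ab}=A_{ba}=A_{\bar a\bar b}=A_{\bar a,a+b},\qquad
 \theta_{(a+b,\bar a)}=\theta_{(ba)},\qquad \theta_{(\bar a,a+b)}=\pi-\theta_{ab}.
\end{equation}
We also set $\theta_{a\bar a}=\pi$. There are double poles at the points $|a-b|\eta+2j\eta$ strictly between $|a-b|\eta$ and $i\theta_{ab}$. They are absent if $a$ or $b$ is elementary.

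\subsection{S-symmetric Fock space}

We describe a vector $\Psi$ of the $S$-symmetric Fock space $\H$ \cite{LS14} by the functions $\psi^\ba=\sqrt{n!}\,\Psi_n^\ba$, $\ba=(a_1,\dots,a_n)$. Likewise $\varphi^\ba$ corresponds to $\Phi$. Then
\[
 \psi^{\cdots ab\cdots}(\dots,\theta,\theta',\dots)=S_{ab}(\theta'-\theta)\,\psi^{\cdots ba\cdots}(\dots,\theta',\theta,\dots),\qquad
 \<\Phi,\Psi\>=\sum_{n,\ba}\frac1{n!}\int d\bt\,\overline{\varphi^\ba}\,\psi^\ba .
\]
The vacuum is $\Omega$, and the CPT operator is $(J\psi)^\ba(\bt)=\overline{\psi^{\bar a_n\cdots\bar a_1}(\theta_n,\dots,\theta_1)}$. Write $S_k=\prod_{j<k}S_{b_jb_k}(\theta_k-\theta_j)$, and let a hat denote omission of the $k$-th entry. The creator and annihilator are
\[
 (z^\dagger(\xi)\psi)^\bb(\bt)=\sum_kS_k\,\xi_{b_k}(\theta_k)\psi^{\hat\bb}(\hat\bt),\qquad
 (z(\xi)\psi)^\bb(\bt)=\sum_a\int d\theta\,\overline{\xi_a(\theta)}\psi^{a\bb}(\theta,\bt).
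\]

\subsubsection*{Test functions}
Let $\T$ be the space of tuples $\xi=(\xi_a)$ of functions continuous on $0\le\im\zeta\le\pi$ and analytic inside, for which all seminorms $\sup|\xi_a(\zeta)|e^{C|\zeta|}$ are finite. Put $\xi^*_a(\zeta)=\overline{\xi_{\bar a}(\bar\zeta+i\pi)}$. If $f$ is a multi-component Schwartz function supported in the left wedge $W_{\rm L}$, its mass shell restriction $f^+$ lies in $\T$, and $(f^+)^*=f^+$ when $f$ is real ($f=f^*$).

Let $\E$ denote the entire functions, or tuples of them, for which these seminorms are finite on every horizontal strip. The Gaussians $e^{-\alpha(\zeta-t)^2}$, $\alpha>0$, $t\in\RR$, are total in $\T$ and in $\E$. Indeed, as $\alpha\to\infty$,
\[
 \sqrt{\alpha/\pi}\int dt\,\xi(t)e^{-\alpha(\zeta-t)^2}=\sqrt{\alpha/\pi}\int dt\,\xi(\zeta+t)e^{-\alpha t^2}\longrightarrow\xi(\zeta)
\]
in each seminorm, and the first integral is a limit of Riemann sums.

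By \eqref{relations}, the bound state operator of \cite[Section 3]{CT17} reads
\begin{equation}\label{chi}
 (\chi(\xi)\psi)^\bb(\bt)=\sum_k\sum_{a\ne\bar b_k}A_{ab_k}S_k\,\xi_{\bar a}(\theta_k+i\pi-i\theta_{ab_k})\,
 \psi^{a+b_k,\hat\bb}(\theta_k-i\theta_{(b_ka)},\hat\bt).
\end{equation}
The field of that paper is $z^\dagger(\xi)+z(\xi^*)+\chi(\xi)$ with $\xi=f^+$.

\section{The domain}\label{domain}

\subsection{Definition}

Let $T_n=\{\bz\in\CC^n:\im\zeta_1\le\dots\le\im\zeta_n\}$ and
\[
 q_{ab}(\zeta)=\prod_x(\zeta/\eta-x),\qquad q^\ba(\bz)=\prod_{j<l}q_{a_ja_l}(\zeta_l-\zeta_j),
\]
where $x$ runs through $|a-b|+2,|a-b|+4,\dots,\theta_{ab}/\delta$. Note that $|q^\ba|\ge1$ at real points. We define $\D$ as the space of all $\Psi\in\H$ with the following properties.
\begin{enumerate}
\item[(D1)] \textbf{Analyticity.} Each $q^\ba\psi^\ba$ extends to a continuous function on $T_n$, analytic in the interior.
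\item[(D2)] \textbf{Residues.} For any two adjacent variables, at points where no other factor of $q$ vanishes on either side,
\[
 2\pi i\Res_{\zeta=\zeta'-i\theta_{ab}}\psi^{\cdots ab\cdots}(\dots,\zeta,\zeta',\dots)=
 \begin{cases}A_{ab}\,\psi^{\cdots a+b\cdots}(\dots,\zeta'-i\theta_{(ba)},\dots),&b\neq\bar a,\\
 \psi^{\cdots\,\cdots}(\dots,\dots),&b=\bar a.\end{cases}
\]
In the second case both particles are deleted.
\item[(D3)] \textbf{Bounds.} For each integer $K\ge0$ there are $C,\epsilon>0$ such that
\[
 |q^\ba\psi^\ba(\bz)|\le C\exp\Bigl(-\epsilon n^3-\epsilon\sum_j|\zeta_j|+C\sum_{\zeta_j\notin\RR}|\zeta_j|\Bigr)
\]
for all $n$, all $\ba$, and all $\bz\in T_n$ with $|\im\zeta_j|\le K$ and at most $K$ non-real entries.
\end{enumerate}
The second residue in (D2) differs from the kinematic residue of a form factor, and no periodicity is required. It implies that no non-zero vector in $\D$ has finite particle number.

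Boosts preserve $\D$. So does $J$, since $(J\psi)^\ba(\bz)=\overline{\psi^{\bar a_n\cdots\bar a_1}(\bar\zeta_n,\dots,\bar\zeta_1)}$. For (D2) one uses $A_{\bar b\bar a}=A_{ab}$ and the fact that $\zeta+i\theta_{(ab)}=\zeta'-i\theta_{(ba)}$ at the pole.

\subsection{Solutions of the residue conditions}

Define
\begin{align*}
 G(y)&=G_0\,y\,\frac{\Gamma(\frac{y-2}{2N})}{\Gamma(1+\frac{y+2}{2N})}\,G^c(y),&
 G^c(y)&=\prod_{(k,u)\in Z}\frac{\Gamma(\frac{y+k-u}{2N})}{\Gamma(1+\frac{y-k-u}{2N})},\\
 Q(y)&=(y^2-(N+1)^2)\,Q^c(y),& Q^c(y)&=\prod_{(k,u)\in Z}\ \prod_{m\in\sigma_{N-k}}(y-m-u).
\end{align*}
The polynomial $Q$ is even. For a suitable constant $G_0\ne0$, the reflection and multiplication formulas for $\Gamma$ give
\begin{equation}\label{G}
 G(y)=s(\eta y)G(-y),\qquad \prod_{m\in\sigma_N}G(y-m)=\frac1{Q(y)}.
\end{equation}
Among the even integers $y\ge4-2N$, the function $G$ has a simple zero at $0$ and a simple pole at $2$, and is otherwise finite and non-zero. Put $G_{ab}(x)=\prod_{m\in\sigma_a,m'\in\sigma_b}G(x+m'-m)$.

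The elements of $\{1,\dots,N\}$ will be called \textbf{colours}. The following lemma is proved in Appendix \ref{app}. For the $Z(N)$-Ising model it is trivial, with $\rho_{ij}=1$.

\begin{lemma}\label{lm:cdd}
There are polynomials $\rho_{ij}$, $1\le i,j\le N$, without zeros in $2\ZZ$, and $\beta\in(0,1]$, such that:
\begin{enumerate}
\item[(1)] $\rho_{ij}(y)=\rho_{ji}(-y)$;
\item[(2)] $\prod_{l=1}^N\rho_{lj}(y-2l+N+1)=Q^c(y)$ for every $j$;
\item[(3)] if $(i_m)_{m\in\sigma_a}$ and $(j_{m'})_{m'\in\sigma_b}$ are strictly increasing sequences of colours, $a,b<N$, then $\prod_{m,m'}(G^c\rho_{i_mj_{m'}})(x+m'-m)$ is analytic for $\re x>-\beta$.
\end{enumerate}
\end{lemma}

Set
\[
 \omega_{ij}(y)=\rho_{ij}(y)\cdot\begin{cases}(y+2)/y,&i<j,\\ y^2-4,&i=j,\\ (y-2)/y,&i>j.\end{cases}
\]
Then $\omega_{ij}(y)=\omega_{ji}(-y)$. By (2) and a telescoping product,
\begin{equation}\label{omega}
 \prod_{l=1}^N\omega_{lj}(y-2l+N+1)=Q(y)\qquad\text{for every colour }j.
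\end{equation}

A \textbf{coloured point} is a pair $(i,\zeta)$. We attach to it the coordinate $w=\zeta-(2i-N-1)\eta$. A \textbf{packet} consists of $N$ coloured points, one of each colour, with coordinates $w_1,\dots,w_N$. It is \textbf{neutral} if $w_1=\dots=w_N$, that is, if it is an $N$-string coloured $1,\dots,N$ from bottom to top.

Let $P$ be a function of finite unordered families $X$ of coloured points, entire in their positions, such that
\begin{equation}\label{cancel}
 P(X\sqcup Y)=P(X)\qquad\text{for every neutral packet }Y.
\end{equation}
We associate with it the functions
\begin{align}
 F(\zeta_1,\dots,\zeta_M)&=\sum_{i_1,\dots,i_M}P\bigl((i_1,\zeta_1),\dots,(i_M,\zeta_M)\bigr)\prod_{j<l}\omega_{i_ji_l}\Bigl(\frac{\zeta_l-\zeta_j}\eta\Bigr),\label{F}\\
 \psi^\ba(\bz)&=\prod_jc_{a_j}\prod_{j<l}G_{a_ja_l}\Bigl(\frac{\zeta_l-\zeta_j}\eta\Bigr)\;F(\zeta_1+\eta\sigma_{a_1},\dots,\zeta_n+\eta\sigma_{a_n}).\label{psi}
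\end{align}

\begin{proposition}\label{pr:solution}
There are non-zero constants $c_a$, independent of $P$, such that the functions \eqref{psi} are $S$-symmetric and satisfy {\rm(D2)}. Moreover, $q^\ba\psi^\ba$ is analytic in the region where $\im(\zeta_l-\zeta_j)>-\beta\delta$ for all $j<l$.
\end{proposition}

\begin{proof}
The function $F$ is symmetric and has at most simple poles on the hyperplanes $\zeta_j=\zeta_l$, so it is entire. $S$-symmetry follows from \eqref{G}.

Since $\omega_{ij}(2)=0$ for $i\ge j$, only colourings which increase strictly upwards along a string contribute when the remaining variables are generic. Hence $F$ vanishes whenever its arguments contain an $(N+1)$-string. An $N$-string must be a neutral packet, so \eqref{omega} and \eqref{cancel} give
\begin{equation}\label{reduction}
 F(\tau+\eta\sigma_N,\bz)=d\prod_jQ\Bigl(\frac{\zeta_j-\tau}\eta\Bigr)F(\bz),\qquad d=\prod_{l<l'}\omega_{ll'}(2l'-2l)\neq0.
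\end{equation}

\begin{flushleft}{\it The poles}\end{flushleft}
It suffices to examine a generic point of a hyperplane $\zeta_l-\zeta_j=\eta x$ with $\re x>-\beta$. Write $a=a_j$, $b=a_l$. If $x\notin a+b+2\ZZ$, the contribution of each colouring is regular by Lemma \ref{lm:cdd}(3).

Otherwise $x\ge0$, and $G_{ab}$ has order $\nu(x)-\nu(x-2)$ at $x$, where
\[
 \nu(x)=\#\{(m,m')\in\sigma_a\times\sigma_b:m-m'=x\}=\min\bigl(a,b,\tfrac12(a+b-|x|)\bigr)_+ .
\]
This order is $-1$ for $|a-b|+2\le x\le a+b$, and non-negative otherwise. If $2N-a-b<x\le a+b$, the two strings together contain an $(N+1)$-string, and the zero of $F$ cancels the pole. The remaining poles are the zeros of $q_{ab}$.

\begin{flushleft}{\it The residues}\end{flushleft}
For a function $h$ with a simple pole at $2\eta$ put
\[
 [h]_a=(-2\pi i\Res_{2\eta}h)^{a-1}\prod_{j=2}^{a-1}h(2j\eta)^{a-j}.
\]
Let $e_a=[G(\cdot/\eta)]_a\ne0$ for $a\le N$, and $\epsilon_a=[s]_a>0$ for $a<N$. Counting pairs of points in two adjacent strings, we find
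\[
 -2\pi i\Res_{(a+b)\eta}G_{ab}(\cdot/\eta)=\frac{e_{a+b}}{e_ae_b}\quad(a+b\le N),\qquad
 A_{ab}^2=\frac{\epsilon_{a+b}}{\epsilon_a\epsilon_b}\quad(a+b<N).
\]
By \eqref{relations}, $A_{1a}=A_{1,N-1-a}$, and therefore $\epsilon_a\epsilon_{\bar a}=\epsilon_{N-1}$ for all $a$. We choose
\[
 c_a=\lambda^ae_a/\sqrt{\epsilon_a},\qquad \lambda^N=\sqrt{\epsilon_{N-1}}/(d\,e_N).
\]

If $a+b<N$, the two strings join into one at the pole. The coefficient in (D2) is
\begin{equation}\label{coefficient}
 \frac{c_ac_b}{c_{a+b}}\,\frac{e_{a+b}}{e_ae_b}=A_{ab}.
\end{equation}
If $b=\bar a$, they form an $N$-string. Its $G$-factors with the other particles cancel the $Q$-factors in \eqref{reduction}, by \eqref{G}. The coefficient is $c_ac_{\bar a}\,d\,e_N/(e_ae_{\bar a})=1$.

Every remaining pair has the form $(\bar a,a+b)$ with $a+b<N$, and its pole is at $x=N-b$. There the two strings decompose into an $N$-string and a $b$-string with centre $\zeta'-a\eta$. We have $G_{\bar a,a+b}(x)=G_{\bar ab}(x-a)G_{\bar aa}(x+b)$, and only the second factor is singular. By \eqref{G}, the $Q$-factors of the $b$-string multiply to $1/(G_{\bar ab}(x-a)G_{ab}(x-a-N))$. Using the previous case, we obtain the coefficient
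\[
 \frac{c_{a+b}}{c_ac_b}\,\frac1{G_{ab}(-a-b)}.
\]
Its product with \eqref{coefficient} is $-2\pi iR_{ab}=A_{ab}^2$, because $S_{ab}(\eta x)=G_{ab}(x)/G_{ab}(-x)$. So it equals $A_{ab}=A_{\bar a,a+b}$.
\end{proof}

\subsection{Estimates and density}

We need a solution of \eqref{cancel} which decays very fast in the number of points. This is possible because strings with real centres lie in $|\im\zeta|\le(N-2)\delta$, a strip too narrow to contain a neutral packet.

For $\kappa\ge1$ define symmetric entire functions by $g_0=1$ and
\[
 g_r(t_1,\dots,t_r)=\sum_{\emptyset\ne I\subset\{1,\dots,r\}}(-1)^{|I|+1}\exp\Bigl(i\kappa r^2\sum_{j\in I}t_j\Bigr)\,g_{r-|I|}\bigl((t_j)_{j\notin I}\bigr).
\]
Then
\begin{equation}\label{stable}
 g_r(t_1,\dots,t_{r-1},0)=g_{r-1}(t_1,\dots,t_{r-1}).
\end{equation}
Indeed, by induction the terms $I$ and $I\cup\{r\}$ cancel for $I\neq\emptyset$, and only the term $\{r\}$ remains. Iterating the recursion expresses $g_r$ as a sum of at most $r^r$ terms $\pm\exp(i\kappa\sum_jn_j^2t_j)$. Here $n_j\le r$, and the $j$-th smallest of the integers $n_j$ is at least $j$. So if all $|\im t_j|\le\Lambda$, and $\im t_j\ge\delta$ with at most $L$ exceptions, then
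\begin{equation}\label{gbound}
 |g_r|\le r^r\exp\bigl(-\tfrac13\kappa\delta(r-L)_+^3+\kappa L\Lambda r^2\bigr).
\end{equation}

Let $v(w)=\pi^{-1/2}\int_\RR dx\,|x|e^{-(w-x)^2}$. It is entire, and $v(w)-|\re w|$ is bounded on horizontal strips. For a packet $Y$ put
\[
 t(Y)=w_1-w_N,\qquad \gamma(Y)=\exp\Bigl(it(Y)v(w_1)-\sum_i(w_i-w_1)^2\Bigr).
\]
A neutral packet has $t=0$ and $\gamma=1$. On any horizontal strip,
\begin{equation}\label{gammabound}
 |\gamma(Y)|\le C\exp\Bigl(-\im t(Y)\,|\re w_1|-\tfrac12\sum_i(\re w_i-\re w_1)^2\Bigr).
\end{equation}

Fix non-negative integers $\mu_1,\dots,\mu_N$ with $\mu_N=0$. On families with $\mu_i$ points of colour $i$, let $p$ be $\exp(-\sum w^2)$ times a polynomial symmetric in the points of each colour. If $X$ has $\mu_i+r$ points of each colour $i$, for some $r\ge0$, define
\begin{equation}\label{P}
 P(X)=\frac1{r!}\sum p(Y_0)\,g_r\bigl(t(Y_1),\dots,t(Y_r)\bigr)\prod_{m=1}^r\gamma(Y_m)
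 \prod_{0\le l<m\le r}\ \prod_{(i,w)\in Y_l}\frac{w-w_{i+1}(Y_m)}{w-w_i(Y_m)}.
\end{equation}
The sum is over ordered decompositions $X=Y_0\sqcup\dots\sqcup Y_r$ in which $Y_1,\dots,Y_r$ are packets. In the last product a point is labelled by its colour and its coordinate $w$, and $w_{N+1}=w_1$. For all other $X$ put $P(X)=0$.

\begin{proposition}\label{pr:estimate}
The function \eqref{P} is entire and satisfies \eqref{cancel}. The corresponding vector $\Psi_{p,\kappa}$ belongs to $\D$. As $\kappa\to\infty$, it converges in norm to its part with $\sum_ja_j=\sum_i\mu_i$, which does not depend on $\kappa$.
\end{proposition}

\begin{proof}
The only possible poles of $P$ are simple and lie where two points of the same colour meet. They are removable by symmetry.

Suppose that $X$ contains a neutral packet $Y$ and is otherwise generic. In a given term of \eqref{P}, let $Y_{l_i}$ contain the point of $Y$ of colour $i$. Unless all $l_i$ are equal, $l_i<l_{i+1}$ for some $i$ modulo $N$, and the term has a vanishing numerator. As $Y_0$ has no point of colour $N$, we are left with $Y=Y_m$ for some $m\ge1$. The fractions involving $Y_m$ then multiply to $1$. There are $r$ choices of $m$, so \eqref{stable} gives \eqref{cancel}.

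It remains to prove (D3) and the convergence. Fix $K$ and a point $\bz$ as in (D3). Put $M=\sum a_j=\sum\mu_i+Nr$, so that $n\le M\le Nn$. The constants below depend on $K$ and $p$, but not on $n$, $\bz$ or $\kappa$.

\begin{flushleft}{\it Avoiding the denominators}\end{flushleft}
Insert \eqref{F} and \eqref{P} into \eqref{psi}, keeping only the increasing colourings. In the relevant strip, the individual factors are singular only where some $\zeta_l-\zeta_j$ belongs to a fixed finite set. Move the centres to $\zeta_j+j\tau$ with $|\tau|\le\beta\delta/(4n)$. By Proposition \ref{pr:solution}, $q^\ba\psi^\ba$ is analytic in $\tau$ on this disc. There are $O(n^2)$ singular values of $\tau$ for the individual factors. Hence some circle $|\tau|={\rm const}$ in the disc keeps a distance at least $C^{-1}n^{-3}$ from all of them. By the maximum principle it is enough to estimate the terms on this circle.

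There are at most $(N(M+1))^M$ terms. Apart from $p$, $g_r$ and $\gamma$, each has $O(M^2)$ factors, and each point occurs in $O(M)$ of them. By Stirling's formula, a factor involving the centres $\zeta_j,\zeta_l$ is bounded by $Cn^C(1+|\zeta_j|)^C(1+|\zeta_l|)^C$. For every $\epsilon>0$, the number of terms times the product of these factors is therefore at most
\[
 \exp\Bigl(C_\epsilon M^2\log(M+2)+\epsilon\sum_j|\zeta_j|\Bigr).
\]

\begin{flushleft}{\it The decaying factors}\end{flushleft}
Call a point exceptional if the centre of its string was non-real before the move. There are at most $NK$ such points. The others satisfy $|\im\zeta|\le(N-\frac32)\delta$. Thus a packet without exceptional points has $\im t(Y)\ge\delta$, and \eqref{gammabound} gives $|\gamma(Y)|\le C\exp(-\epsilon\sum_{\zeta\in Y}|\zeta|)$ for some $\epsilon>0$. For a packet with an exceptional point $\zeta_*$, the same bound holds with an extra factor $e^{C|\zeta_*|}$. The factor $p$ has Gaussian decay. With \eqref{gbound} we conclude that $|q^\ba\psi^\ba(\bz)|$ is at most
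\[
 C\exp\Bigl(CM^2\log(M+2)+CK\kappa r^2-\tfrac13\kappa\delta(r-NK)_+^3-\epsilon\sum_j|\zeta_j|+C\sum_{\zeta_j\notin\RR}|\zeta_j|\Bigr).
\]
This implies (D3). For $K=0$ it shows, by dominated convergence, that the part with $r\ge1$ tends to zero as $\kappa\to\infty$.
\end{proof}

\begin{proposition}\label{pr:dense}
The space $\D$ is dense in $\H$.
\end{proposition}

\begin{proof}
Let $\H_\ba$ be the subspace with particle content $\ba$, up to order. We show $\H_\ba\subset\overline\D$ by induction on $\ell(\ba)=\sum_ja_j(a_j+1)/2$, including the empty content.

Take $\mu_i=\#\{j:a_j\ge i\}$ and let $\Psi_p\in\overline\D$ be the limit in Proposition \ref{pr:estimate}. In a colouring which contributes to $\Psi_p$, the sum of all colours is $\ell(\ba)$. Colours increase along strings, so a component $\bb$ can occur only if $\ell(\bb)\le\ell(\ba)$. Equality forces each string to be coloured $1,\dots,b_j$, and then $\bb$ is a permutation of $\ba$. By the induction hypothesis, the $\H_\ba$-component of $\Psi_p$ lies in $\overline\D$.

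Only one colouring contributes to this component. In it, all points of the $j$-th string have $w=\theta_j+(N-a_j)\eta$. The power sums over colour $i$, minus those over colour $i+1$, generate all symmetric polynomials in the rapidities of species $i$. Hence $\overline\D$ contains the products of a fixed vector $\Psi^0\in\H_\ba$ with all polynomials symmetric within each species. The function $\psi^{0,\ba}$ decays exponentially and is non-zero almost everywhere.

If $\Phi\in\H_\ba$ is orthogonal to these products, then $\overline{\varphi^\ba}\psi^{0,\ba}$ is symmetric within each species, has an exponential moment, and all its moments vanish. Thus $\Phi=0$.
\end{proof}

\section{The wedge-local fields}\label{fields}

For $\xi\in\T$ and $\Psi\in\D+\CC\Omega$ we define
\begin{equation}\label{field}
 (\fct(\xi)\psi)^\bb(\bt)=(z^\dagger(\xi)\psi)^\bb(\bt)+\sum_a\int_{\RR-i(\pi-\delta/2)}d\zeta\;\xi_{\bar a}(\zeta+i\pi)\,\psi^{a\bb}(\zeta,\bt).
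\end{equation}
On the contour every linear factor of $q^{a\bb}$ involving $\zeta$ has modulus at least $\frac12$. By (D3), $\fct(\xi)\Psi$ is a vector in $\H$ which depends continuously on $\xi\in\T$. Clearly $\fct(\xi)\Omega=\xi$.

For $\xi'\in J\T$ we put $\fct'(\xi')=J\fct(J\xi')J$ and $\xi'^*=J(J\xi')^*$. For Schwartz functions $f,g$ supported in $W_{\rm L}$ and in the right wedge $W_{\rm R}$, respectively, we write $\fct(f)=\fct(f^+)$ and $\fct'(g)=\fct'(g^+)$.

\begin{proposition}\label{pr:elementary}
If only $\xi_1$ and $\xi_{N-1}$ are non-zero, then $\fct(\xi)=z^\dagger(\xi)+z(\xi^*)+\chi(\xi)$ on $\D$. In particular, for such test functions $\fct(f)$ is a restriction of the closure of the field of \cite{CT17}.
\end{proposition}

\begin{proof}
Take pairwise distinct real $\theta_k$ and move the contour in \eqref{field} to $\RR$. The integral over $\RR$ is $z(\xi^*)\psi$. For $a\in\{1,N-1\}$, the only zero of $q_{ab}$ is $i\theta_{ab}$. By $S$-symmetry,
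\begin{equation}\label{move}
 \psi^{a\bb}(\zeta,\bt)=S_k\,\psi^{a\,b_k\,\hat\bb}(\zeta,\theta_k,\hat\bt),
\end{equation}
so (D2) shows that the residues add up to \eqref{chi}.

In \eqref{chi} the first variable is continued only by $\theta_{(ba)}=\delta$, and $|q|\ge1$ in this range. By (D3), each $\Psi_n$ lies in the domain of \cite{CT17}, and the truncations of $\Psi$ converge in the graph norm.
\end{proof}

For a composite species the same contour shift again produces $z$ and $\chi$. It also produces residues at the other zeros of $q_{ab}$, which sit at the double poles of $S_{ab}$. These are the terms which have to be added to the field of \cite{CT17}. We shall not need to separate them from the rest.

\subsubsection*{Invariance of the domain}

For a function $h\in\E$, a vector $\Psi\in\D$ and $\bz\in T_n$, put
\[
 (L_a(h)\psi)^\bb(\bz)=\int_{\RR-i\lambda}d\zeta\,h(\zeta)\psi^{a\bb}(\zeta,\bz),\qquad
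 (L'_a(h)\psi)^\bb(\bz)=\int_{\RR+i\lambda}d\zeta\,h(\zeta)\psi^{\bb a}(\bz,\zeta),
\]
where $\lambda>\pi+\max_j|\im\zeta_j|$. All poles have been passed, so the result does not depend on $\lambda$.

\begin{proposition}\label{pr:invariant}
The operators $L_a(h)$ and $L'_b(h')$ preserve $\D$ and commute with each other. For $\xi,\xi'\in\E$ we have, on $\D$,
\begin{equation}\label{LL}
 \fct(\xi)=\sum_aL_a\bigl(\xi_{\bar a}(\cdot+i\pi)\bigr),\qquad \fct'(\xi')=\sum_aL'_a\bigl(\xi'_{\bar a}(\cdot-i\pi)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Given $K$, take $\lambda=K+2\pi$. The factors of $q^{a\bb}$ involving $\zeta$ then have modulus at least $1$. Apply (D3) with $K+7$ in place of $K$. The exponential growth in $\zeta$ is absorbed by $h$, which gives (D3) for $L_a(h)\psi$. The properties (D1), (D2) and $S$-symmetry pass through the integral. The same argument applies to $L'_b(h')$.

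Both products of the two operators are equal to
\[
 \int_{\RR-i\lambda}d\zeta\int_{\RR+i\lambda'}d\zeta'\,h(\zeta)h'(\zeta')\,\psi^{a\bb b}(\zeta,\bz,\zeta')
\]
for large $\lambda,\lambda'$. Indeed, no pole is met when either of these parameters is increased.

Finally, lower the contour in \eqref{field} past $\im\zeta=-\pi$. The only poles crossed are those at $\zeta=\theta_k-i\pi$ with $a=\bar b_k$. By \eqref{move} and (D2), their contribution is exactly $z^\dagger(\xi)\psi$. This proves the first formula in \eqref{LL}, and conjugation by $J$ gives the second.
\end{proof}

\subsubsection*{Symmetry}

\begin{proposition}\label{pr:symmetric}
For $\xi\in\T$ and $\Phi,\Psi\in\D+\CC\Omega$ we have $\<\Phi,\fct(\xi)\Psi\>=\<\fct(\xi^*)\Phi,\Psi\>$.
\end{proposition}

\begin{proof}
One-particle wave functions in $\D$ are entire, so \eqref{field} gives
\begin{equation}\label{vacuum}
 \<\Omega,\fct(\xi)\Psi\>=\<\xi^*,\Psi\>.
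\end{equation}
This settles the cases involving $\Omega$. By continuity we may assume $\xi\in\E$. Put $h^\sharp(\zeta)=\overline{h(\bar\zeta-i\pi)}$. By \eqref{LL}, we have to show for each species $a$ that
\begin{equation}\label{Ha}
 \<\Phi,L_a(h)\Psi\>=\<L_{\bar a}(h^\sharp)\Phi,\Psi\>\qquad(h\in\E,\ \Phi,\Psi\in\D).
\end{equation}

\begin{flushleft}{\it The elementary particle}\end{flushleft}
For $a=1$ we use Proposition \ref{pr:elementary}. The operators $z$ and $z^\dagger$ are mutually adjoint. The term $\chi$ is treated as in \cite[Proposition 3.1]{CT17}. By $S$-symmetry, $\<\Phi,\chi(\xi)\Psi\>$ is an absolutely convergent sum of terms
\[
 \frac{A_{ab}}{(n-1)!}\int d\theta\,d\bt\;\overline{\varphi^{b\bb}(\theta,\bt)}\;\xi_{\bar a}(\theta+i\pi-i\theta_{ab})\,\psi^{a+b,\bb}(\theta-\eta,\bt).
\]
The shift $\theta\to\theta+\eta$ meets no pole. It replaces the integrand by
\[
 \overline{\xi^*_a(\theta+i\pi-i\theta_{\bar a,a+b})\,\varphi^{b\bb}(\theta-\eta,\bt)}\;\psi^{a+b,\bb}(\theta,\bt),
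\]
where we used \eqref{relations}. As $A_{ab}=A_{\bar a,a+b}$, the sum is $\<\chi(\xi^*)\Phi,\Psi\>$.

\begin{flushleft}{\it The fusion step}\end{flushleft}
For one or two extra particles, define
\begin{align*}
 \mathcal L^\ba_{\Phi\Psi}(\bz)&=\sum_{n,\bb}\frac1{n!}\int d\bt\,\overline{\varphi^\bb(\bt)}\,\psi^{\ba\bb}(\bz,\bt),&&\im\zeta_1\le\dots\le\im\zeta_r<-\pi,\\
 \mathcal K^\ba(\bz)&=\overline{\mathcal L^{\bar a_r\cdots\bar a_1}_{\Psi\Phi}(\bar\zeta_r-i\pi,\dots,\bar\zeta_1-i\pi)},&&0<\im\zeta_1\le\dots\le\im\zeta_r.
\end{align*}
We abbreviate $\mathcal L^\ba=\mathcal L^\ba_{\Phi\Psi}$. By (D1) and (D3), after multiplication by $q^\ba$ both functions are analytic in the interior of these regions. They grow at most exponentially when the imaginary parts range over compact subsets. The functions $\mathcal L^\ba$ inherit the first relation in (D2). So do the functions $\mathcal K^\ba$, by the computation which showed that $J$ preserves (D2). In this notation \eqref{Ha} reads
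\begin{equation}\label{LK}
 \int_{\RR-4\pi i}d\zeta\,h(\zeta)\mathcal L^a(\zeta)=\int_{\RR+3\pi i}d\zeta\,h(\zeta)\mathcal K^a(\zeta).
\end{equation}

Assume \eqref{Ha} for some $a\le N-2$. Since $\D$ is invariant,
\[
 \<\Phi,L_a(h_2)L_1(h_1)\Psi\>=\<L_{\bar1}(h_1^\sharp)L_{\bar a}(h_2^\sharp)\Phi,\Psi\>.
\]
The left side is the integral of $h_1(\zeta_1)h_2(\zeta_2)\mathcal L^{1a}(\zeta_1,\zeta_2)$ over $\im(\zeta_1,\zeta_2)=(-5\pi,-3\pi)$. The right side is the same integral with $\mathcal K^{1a}$, over $\im(\zeta_1,\zeta_2)=(2\pi,4\pi)$.

Take $h_j(\zeta)=e^{-\alpha\zeta^2+ip_j\zeta}$ with real $p_j$, and substitute $\zeta_1=\zeta-u$, $\zeta_2=\zeta+u$. Then
\[
 h_1h_2=h(\zeta)\,e^{-2\alpha u^2+i(p_2-p_1)u},\qquad h(\zeta)=e^{-2\alpha\zeta^2+ip\zeta},\qquad p=p_1+p_2.
\]
On both sides $u$ runs over $\RR+i\pi$. For fixed $p$ the number $p_2-p_1$ is arbitrary, so uniqueness of the Fourier transform gives
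\[
 \int_{\RR-4\pi i}d\zeta\,h(\zeta)\mathcal L^{1a}(\zeta-u,\zeta+u)=\int_{\RR+3\pi i}d\zeta\,h(\zeta)\mathcal K^{1a}(\zeta-u,\zeta+u)
\]
on this line. Both sides are meromorphic in $0<\im u<2\pi$, hence equal there.

We now take the residue at $u_0=(a+1)\eta/2$ and divide by $A_{1a}$. By (D2) we obtain \eqref{LK} for the species $a+1$ and the function $h(\cdot-u_0+\eta)$. Both sides are entire in $p$, so the identity holds for all Gaussians. By continuity it holds for all functions in $\E$. This completes the induction.
\end{proof}

\subsubsection*{Weak commutativity}

We come to the main result. No component of the test functions is required to vanish.

\begin{theorem}\label{th:main}
Let $N\ge3$ and let $S$ be any of the S-matrices of Section \ref{data}. The space $\D$ is dense in $\H$, and the following hold.
\begin{enumerate}
\item[(1)] Let $f=f^*$ and $g=g^*$ be multi-component Schwartz functions supported in $W_{\rm L}$ and $W_{\rm R}$, respectively. Then $\fct(f)$ and $\fct'(g)$ are symmetric on $\D+\CC\Omega$. They map $\Omega$ to $f^+$ and $g^+$, and
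\[
 \<\fct(f)\Phi,\fct'(g)\Psi\>=\<\fct'(g)\Phi,\fct(f)\Psi\>\qquad\text{for all }\Phi,\Psi\in\D+\CC\Omega.
\]
\item[(2)] For $\xi,\xi'\in\E$, the operators $\fct(\xi)$ and $\fct'(\xi')$ preserve $\D$, and $[\fct(\xi),\fct'(\xi')]=0$ on $\D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Density is Proposition \ref{pr:dense}, and (2) is Proposition \ref{pr:invariant}. Symmetry follows from Proposition \ref{pr:symmetric} and its conjugate under $J$.

Let $\xi,\xi'\in\E$, $\Psi\in\D$ and $\Phi\in\D+\CC\Omega$. Then
\[
 \<\fct(\xi^*)\Phi,\fct'(\xi')\Psi\>=\<\Phi,\fct(\xi)\fct'(\xi')\Psi\>=\<\Phi,\fct'(\xi')\fct(\xi)\Psi\>=\<\fct'(\xi'^*)\Phi,\fct(\xi)\Psi\>.
\]
Complex conjugation gives the equality of the outer terms for $\Phi\in\D$, $\Psi=\Omega$. For $\Phi=\Psi=\Omega$ it reads $\<\xi^*,\xi'\>=\<\xi'^*,\xi\>$, which is a contour shift by $i\pi$. The outer terms are continuous in $\xi\in\T$ and $\xi'\in J\T$, so we may take $\xi=f^+$ and $\xi'=g^+$.
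\end{proof}

\subsubsection*{Uniqueness}

The composite fields are forced by commutation with the elementary ones.

\begin{proposition}
Let $\xi\in\E$. Suppose that a linear map $B:\D\to\D$ commutes with $\fct'(\xi')$ for all $\xi'\in\E$ having only elementary components, and that $\<\Omega,B\Psi\>=\<\xi,\Psi\>$ for all $\Psi\in\D$. Then $B=\fct(\xi^*)$.
\end{proposition}

\begin{proof}
Put $\Phi=(B-\fct(\xi^*))\Psi$. By \eqref{vacuum} and Proposition \ref{pr:invariant},
\[
 \<\Omega,L'_1(h_1)\cdots L'_1(h_n)\Phi\>=0
\]
for all $n$ and all $h_j\in\E$. This is the integral of $\prod_jh_j(\zeta_j)\,\varphi^{1\cdots1}(\bz)$ over a product of lines in the interior of $T_n$. Hence $\varphi^{1\cdots1}=0$ for every $n$. All other components are iterated residues of these by (D2), so $\Phi=0$.
\end{proof}

\section{Conclusions and outlook}\label{outlook}

We have extended weak wedge-commutativity from the elementary particles to the whole particle spectrum of the $Z(N)$-Ising and $A_{N-1}$-affine Toda models, with arbitrary finite products of the CDD factors of \cite{CT17}. The double poles are accounted for by passing to a domain on which different particle numbers are coupled. On this domain the fields with test functions in $\E$ generate two commuting $*$-algebras.

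We have not shown that the fields have strongly commuting self-adjoint extensions, which is needed to obtain von Neumann algebras from them. Formula \eqref{field} is Poincar\'e covariant, because $p_a(\zeta)+p_{\bar a}(\zeta+i\pi)=0$ for the mass shell momenta $p_a$. However, we have invariance of $\D$ only under boosts and $J$, so a translated wedge comes with the translated domain.

It would also be interesting to treat affine Toda theories of types $D$ and $E$. Our proof of symmetry starts from a species which has only simple poles and generates all the others, so a further idea is needed there.

\appendix
\section{Proof of the lemma on CDD factors}\label{app}

Fix $(k,u)\in Z$. We record zeros and poles by a series in a formal variable $t$: the coefficient of $t^m$ is the order at $m+u$. Shifting the argument of a function by $m'-m$ multiplies its series by $t^{m-m'}$.

Let $\mathsf e_1,\dots,\mathsf e_{N-1}$ be an orthonormal basis, and $\mathsf e_0=\mathsf e_N=0$. Put
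\[
 \mathsf A\mathsf e_c=\mathsf e_{c-1}+\mathsf e_{c+1},\qquad \mathsf C=t+t^{-1}-\mathsf A,\qquad
 \mathsf N_1=1,\quad \mathsf N_2=\mathsf A,\quad \mathsf N_{j+1}=\mathsf A\mathsf N_j-\mathsf N_{j-1}.
\]
Then $\mathsf N_k\mathsf e_1=\mathsf e_k$. For vectors with Laurent polynomial entries define
\[
 \mathsf g(\varpi,\varpi')=-(\varpi,\mathsf N_k\mathsf C^{-1}\overline{\varpi'}).
\]
Here the pairing is bilinear, the bar replaces $t$ by $t^{-1}$, and $\mathsf C^{-1}$ is expanded in negative powers of $t$. With $[j]=\sum_{m\in\sigma_j}t^m$ we have
\[
 \mathsf g(\mathsf e_1,\mathsf e_1)=-\frac{[N-k]}{[N]}=-\frac{t^{-k}-t^{k-2N}}{1-t^{-2N}},
\]
which is the series of the factor $(k,u)$ of $G^c$.

As in the theory of $q$-characters \cite{FR99}, we assign to the colour $i$ the vector $\varpi_i=t^{1-i}\mathsf e_i-t^{-i}\mathsf e_{i-1}$. To a sequence $I=(i_1<\dots<i_a)$ we assign $\varpi_I=\sum_lt^{2l-a-1}\varpi_{i_l}$. Then $\varpi_{(1,\dots,a)}=\mathsf e_a$, which is zero for $a=N$. Since $\varpi_{c+1}-\varpi_c=-t^{-c}\mathsf C\mathsf e_c$,
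\[
 \varpi_I=\mathsf e_a-\mathsf C\mathsf v_I,\qquad \mathsf v_I=\sum_{l=1}^a\sum_{c=l}^{i_l-1}t^{2l-a-1-c}\,\mathsf e_c .
\]
For sequences $I,I'$ of lengths $a,b<N$ it follows that $\mathsf g(\varpi_I,\varpi_{I'})=\mathsf g(\mathsf e_a,\mathsf e_b)+\Xi_{II'}$, where
\begin{equation}\label{Xi}
 \Xi_{II'}=(\mathsf v_I,\mathsf N_k\mathsf e_b)+(\mathsf e_a,\mathsf N_k\overline{\mathsf v_{I'}})+(\mathsf A\mathsf v_I,\mathsf N_k\overline{\mathsf v_{I'}})-(t+t^{-1})(\mathsf v_I,\mathsf N_k\overline{\mathsf v_{I'}}).
\end{equation}

\begin{lemma}\label{lm:positive}
The Laurent polynomial $\Xi_{II'}$ has non-negative coefficients.
\end{lemma}

\begin{proof}
We use Nakajima's three-term complex \cite{Nakajima98} inside a fusion category, following the description of preprojective algebras in \cite{MOV06}. There is a semisimple rigid monoidal category over $\CC$ with simple objects $X_1=\mathbf 1,X_2,\dots,X_{N-1}$ and
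\[
 X_c\otimes X_2\cong X_2\otimes X_c\cong X_{c-1}\oplus X_{c+1},\qquad X_0=X_N=0;
\]
see \cite[Section 3.3]{BK01} for $\mathfrak{sl}_2$. Tensoring with $X_k$ acts on multiplicities by $\mathsf N_k$. The object $X=X_2$ is self-dual, so there is a natural isomorphism $\Hom(V\otimes X,V')\cong\Hom(V,V'\otimes X)$. We denote it by $\Theta\mapsto\hat\Theta$.

The terms of $\mathsf v_I$ are the boxes $(l,p)$, $p=c-l$, of a Young diagram with corner $(a,0)$. Let $V$ be the graded object with one summand $X_c$ in degree $y$ for each term $t^y\mathsf e_c$. Let $W=X_a$, in degree $0$. The corner box has degree $-1$. We let $j:V\to W$ be the projection onto it, or zero if $V=0$.

The moves $l\to l+1$ (for $l<a$) and $p\to p-1$ (for $p>0$) stay in the diagram. They raise the degree by $1$ and change $c$ by $\pm1$. Choose $B:V\otimes X\to V$ with a non-zero component for each move and no others. A component of $B\hat B$ can only lead from $(l,p)$ to $(l+1,p-1)$. It is then a sum of two non-zero terms, one for each route. Rescaling the components of $B$ inductively, starting from the corner, we arrange that $B\hat B=0$.

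In each degree $V$ is multiplicity-free, and every box except the corner admits a move. Therefore $(\hat B,j):V\to(V\otimes X)\oplus W$ is a monomorphism, and it splits by semisimplicity.

Apply the same construction to $I'$ and tensor the result on the left with $X_k$. This gives data $V',W',B',j'$ such that $B'\hat B'=0$ and $(\hat B',j')$ is a monomorphism. Write $\Hom^m$ for morphisms lowering the degree by $m$, and consider
\[
 \Hom^{m+1}(V,V')\xrightarrow{\ d_0\ }\Hom^m(V\otimes X,V')\oplus\Hom^m(V,W')\oplus\Hom^m(W,V')\xrightarrow{\ d_1\ }\Hom^{m-1}(V,V'),
\]
\[
 d_0(x)=\bigl(B'(x\otimes1)-xB,\;j'x,\;0\bigr),\qquad d_1(\Theta,x_1,x_2)=B'\hat\Theta+\Theta\hat B+x_2j.
\]
The relations $B\hat B=0$ and $B'\hat B'=0$ give $d_1d_0=0$.

If $d_0(x)=0$, then $\hat B'x=(x\otimes1)\hat B$ and $j'x=0$. Suppose $x\ne0$, and restrict to the highest degree of $V$ on which $x$ does not vanish. There $(\hat B',j')x=0$, a contradiction. So $d_0$ is injective.

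If $x:V\to V'$ is supported in degree $y$, the splitting allows us to write $x=\Theta\hat B+x_2j$ with $\Theta$ supported in degree $y+1$. Then $x-d_1(\Theta,0,x_2)$ is supported in degree $y+1$. By downward induction on $y$, the map $d_1$ is surjective.

Hence the coefficient of $t^m$ in \eqref{Xi} is the dimension of $\ker d_1/\operatorname{im}d_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:cdd}]
Let $\rho_{ij}$ be the product, over $(k,u)\in Z$, of the monic polynomials with series $\Xi_{(i)(j)}$. The matrix $\mathsf N_k$ connects only indices with $c-c'\equiv k-1$ modulo $2$. So only powers $t^m$ with $m\equiv k$ occur in $\Xi_{(i)(j)}$, and $\rho_{ij}$ has no zero in $2\ZZ$. Property (1) holds because $\Xi_{(j)(i)}=\overline{\Xi_{(i)(j)}}$ and $Z$ consists of couples $(k,\pm u)$.

The factor $(k,u)$ of $G^c\rho_{ij}$ has the series $\mathsf g(\varpi_i,\varpi_j)$. Since $\varpi_{(1,\dots,N)}=0$, the corresponding factor of the product in (2) has the series $-[N]\,\mathsf g(\mathsf e_1,\mathsf e_1)=[N-k]$. This proves (2).

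The factor $(k,u)$ of the product in (3) has the series $\mathsf g(\mathsf e_a,\mathsf e_b)+\Xi_{II'}$. The first term contains only negative powers of $t$, and the second is non-negative by Lemma \ref{lm:positive}. All poles therefore have real part at most $-1+\re u$. This gives (3) with $\beta=1-\max|\re u|$.
\end{proof}

\end{document}
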